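\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\GG{\mathcal G}
\def\Hom{\operatorname{Hom}}
\def\pHom{\underline{\operatorname{Hom}}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\add{\operatorname{add}}
\def\gr{\operatorname{gr}}
\def\pgr{\underline{\operatorname{gr}}\,}
\def\CM{\operatorname{CM}}
\def\pCM{\underline{\operatorname{CM}}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}

\title{\bf Rigid Cohen-Macaulay modules over Veronese subrings of degree two or dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

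\begin{document}
\maketitle

\begin{abstract}
Iyama and Yoshino classified the rigid Cohen-Macaulay modules over two Veronese subrings. We extend one classification to every dimension and the other to every degree. Our main result says that, over the second Veronese subring of any even dimension $d\ge4$, a Cohen-Macaulay module without self-extensions in degrees one and two is the sum of a free module and copies of a single syzygy or cosyzygy of the module of odd power series.
\end{abstract}

\begin{center}{\bf Contents}\end{center}
\begin{itemize}
\item[1] Introduction
\item[2] Complete resolutions and their truncations
\item[3] Application of highest weights
\item[4] Exceptional bundles on the projective plane
\item[5] Quotient singularities and Veronese subrings
\item[6] Proof of Theorems 1.2 and 1.3
\item[7] Non-commutative examples
\end{itemize}

\section{Introduction}

In dimension at least three, a quotient singularity usually has far too many maximal Cohen-Macaulay modules to list. Iyama and Yoshino \cite[1.2, 1.3]{IY} found that the rigid ones can nevertheless be listed for two rings: the Veronese subring of dimension three and degree three, and that of dimension four and degree two. In both cases the non-free indecomposable rigid modules are the syzygies and cosyzygies of the modules of semi-invariants.

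Other proofs were given by Keller and Reiten \cite{KR}, by Keller, Murfet and Van den Bergh \cite{KMV}, and by Faenzi \cite{Fa}. Hanihara \cite{Ha} obtained results of the same kind for several Segre products. All these arguments reduce the problem to representations of a quiver without relations. In another direction, Nordskova and Van den Bergh \cite{NV} classified the non-commutative crepant resolutions of cones over del Pezzo surfaces. For the second Veronese subring of even dimension at least six, the stable category is known to be a generalized cluster category \cite{AIR, TV}. However, the algebra involved has relations, and Kac's theorem no longer describes its rigid modules.

In this paper we use symmetry in place of Kac's theorem. Koszul duality turns a Cohen-Macaulay module into a module over the even part of an exterior algebra. If the module is rigid, then $\SL(2,k)$ acts on its complete resolution. We look at the stretch of the resolution where the highest weights are smallest, and there we construct a self-extension of degree one or two, unless the module is one of the expected ones.

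\vskip1em
We turn to the precise statements. Let $k$ be an algebraically closed field of characteristic zero, let $d\ge3$ and $n\ge2$, and put $S=k[[x_1,\ldots,x_d]]$. For $j\in\Z/n\Z$, let $S_j$ consist of the series whose terms have degree congruent to $j$. Then $S^{(n)}:=S_0$ is the Veronese subring of dimension $d$ and degree $n$.

\begin{defn}
A module $M$ is {\it $m$-rigid} if $\Ext^i(M,M)=0$ for $0<i<m$. It is {\it rigid} if it is $2$-rigid.
\end{defn}

In dimension $d$, the condition relevant to cluster tilting is $(d-1)$-rigidity. For the two rings of \cite{IY} it is the same as rigidity; when $d=4$ this follows from Auslander-Reiten duality. Thus the case $d=4$ of our main theorem is \cite[1.3]{IY}.

\begin{thm}\label{main1}
Let $R=S^{(2)}$ and let $M$ be a maximal Cohen-Macaulay $R$-module.
\begin{itemize}
\item[(1)] If $d$ is even, then the following conditions are equivalent.
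\begin{itemize}
\item[(a)] $\Ext^1_R(M,M)=\Ext^2_R(M,M)=0$.
\item[(b)] $M$ is $(d-1)$-rigid.
\item[(c)] $M\simeq R^a\oplus(\Omega_R^iS_1)^b$ for some $i\in\Z$ and $a,b\ge0$.
\end{itemize}
The modules $\Omega^i_RS_1$ $(i\in\Z)$ are pairwise non-isomorphic.
\item[(2)] If $d$ is odd, then $M$ is $(d-1)$-rigid if and only if $M\simeq R^a\oplus S_1^b$ for some $a,b\ge0$.
\end{itemize}
\end{thm}

For $d\ge5$, the last of the vanishing conditions cannot be dropped from (1)(a) or from (2) (see \ref{sharp}).

Now let $d=3$. Call $[p/2^q,(p+1)/2^q]$ ($p\in\Z$, $q\ge0$) a {\it standard interval}. Call two elements $x<y$ of $\Z[1/2]$ {\it adjacent} if $[x,y]$ or $[y-3,x]$ is standard. Dr\'ezet and Le Potier \cite{DL} attached to each $x\in\Z[1/2]$ an exceptional bundle $E_x$ on $\PP^2$ (see Section 4). Let $M_x$ be the completion of $\bigoplus_tH^0(E_x(nt))$. The case $n=3$ of the next theorem is \cite[1.2]{IY}.

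\begin{thm}\label{main2}
Let $d=3$ and $R=S^{(n)}$. The $R$-modules $M_x$ are indecomposable, and $M_x\simeq M_y$ if and only if $x-y\in n\Z$. The rigid maximal Cohen-Macaulay $R$-modules are exactly the modules
$$\bigoplus_{x\in\Sigma/n\Z}M_x^{a_x}\qquad(a_x>0),$$
where $\Sigma=\Sigma+n$ is a subset of $\Z[1/2]$, finite modulo $n$, such that $x\in\Sigma$ and $y\in\Sigma\cup n\Z$ are adjacent whenever $x<y<x+3$.
\end{thm}

This is a short deduction from the known theory of bundles on $\PP^2$. Faenzi \cite{Fa} had already pointed out the relevance of that theory, and proved that each exceptional bundle has a Cohen-Macaulay twist when $n\ge4$. What \ref{main2} adds is the exact list of twists and of rigid direct sums.

Passing to the canonical cover, as Dao, Iyama, Takahashi and Wemyss \cite{DITW} do for non-commutative crepant resolutions, we obtain the following consequence of \ref{main1}. It applies to every $S^{(n)}$ with $\gcd(n,d)=2$.

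\begin{cor}\label{main3}
Let $G\subset\GL(d,k)$ be a finite group in which only the identity has eigenvalue $1$, and assume $G\cap\SL(d,k)=\{\pm1\}$. Put $R=S^G$ and $R'=S^{(2)}$. Then the $(d-1)$-cluster tilting subcategories of $\CM(R)$ are exactly the categories $\add_R(R'\oplus\Omega^i_{R'}S_1)$ $(i\in\Z)$, and these are distinct.
\end{cor}

Our argument also extends the classification \cite[10.2]{IY} for certain non-commutative orders from $d=2n$ to all multiples $d\ge2n$ of $n$ (see \ref{nc}).

One would like to classify the $(d-1)$-rigid modules over $S^{(n)}$ for all $d$ and $n$. We do not achieve this; the first Gorenstein case that we leave open is $d=n=4$. Nor do we classify the modules over $S^{(2)}$ which are merely rigid when $d\ge5$.

Sections 2 and 3 contain the core of the proof, which concerns modules over a finite dimensional algebra. Section 4 determines when two exceptional bundles on $\PP^2$ have extensions. Section 5 relates both topics to Cohen-Macaulay modules. The results above are proved in Section 6, and the non-commutative orders are treated in Section 7.

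\begin{center}{\bf Conventions}\end{center}

Modules are right modules, maps are composed from right to left, and $D$ is the $k$-dual. For a graded algebra $\Gamma$, we write $\gr\Gamma$ for the category of finitely generated graded modules, with $X(j)_t=X_{j+t}$. We write $\CM$ for the category of maximal Cohen-Macaulay modules. Stable categories are underlined, and $[1]=\Omega^{-1}$ in them. A functorially finite subcategory $\mathcal C$ of $\CM(R)$ is {\it $(d-1)$-cluster tilting} if it equals both its left and its right orthogonal with respect to $\Ext^i_R$ ($0<i<d-1$).

\section{Complete resolutions and their truncations}

In this section and the next, $n\ge2$ divides $d$, and $V$ is a vector space of dimension $d$. Put
$$A=A^0\oplus A^n\oplus A^{2n}\oplus\cdots\oplus A^d,\qquad A^j=\textstyle\bigwedge^jV.$$
This is a graded local self-injective algebra with socle $A^d$, and it is isomorphic to its opposite. All modules in $\gr A$ are understood to be concentrated in degrees divisible by $n$.

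\begin{defn}
For $X,Y\in\pgr A$ and $e\in\Z$, put
$$T^e(X,Y):=\bigoplus_{j\in n\Z}\pHom(X,Y(j)[e-j]).$$
We call $X$ {\it standard} if $X\simeq k(j)[i]$ for some $i$ and $j$.
\end{defn}

\begin{notation}
Let $X\in\gr A$ be indecomposable and not projective. Let $(F,\partial)$ be its minimal complete resolution, an acyclic complex of graded free modules. We grade $F$ by the {\it total degree}, which is the sum of the cohomological and internal degrees. Write
$$F=B\otimes A,\qquad B=\bigoplus_{i\in\Z}B^i,$$
where $B^i$ is a space of free generators of total degree $i$. By minimality,
\begin{equation}\label{min}
\partial(B^i)\subset\bigoplus_{j\ge n}B^{i+1-j}\otimes A^j.
\end{equation}
Hence $F_{\le q}:=\bigoplus_{i\le q}B^i\otimes A$ is a subcomplex. We put $F_{\ge p}:=F/F_{<p}$, and $F_I:=F_{\le q}/F_{<p}$ for an interval of integers $I=[p,q]$. As $A$-modules, these are direct summands of $F$.

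For two such complexes $F'$ and $F''$, let $\Hom^e(F',F'')$ be the space of $A$-linear maps that raise the total degree by $e$. These spaces form a complex with differential $f\mapsto\partial f-(-1)^ef\partial$. The {\it $(i,i')$-component} of $f$ is the induced map $B^i\to B^{i'}\otimes A^{i-i'+e}$. The {\it component at $i$} of an element of $F$ is its part in $B^i\otimes A$.

Up to a shift, $F^*=\Hom_A(F,A)$ is the minimal complete resolution of $X^*=\Hom_A(X,A)$. Its space of generators of total degree $i$ is $DB^{-i}$. Moreover $X^*$ is standard if and only if $X$ is, and $T^e(X^*,X^*)\simeq T^e(X,X)$. To argue {\it dually} means to replace $F$ by $F^*$.
\end{notation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] Each $B^i$ is finite dimensional, and $B^i\ne0$ for arbitrarily large $i$.
\item[(2)] If $T^e(X,X)=0$, then $H^e\Hom(F,F)=0$.
\item[(3)] If $X$ is not standard, then no nonzero $m\in B$ satisfies $\partial m\in B\otimes A^d$.
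\end{itemize}
\end{lemma}

\begin{proof}
(1) Every term of the resolution is nonzero. At each step of the projective resolution, the least internal degree of a generator grows by at least $n$. So the least total degree grows by at least $n-1$. Dually, the total degrees tend to $-\infty$ along the injective resolution.

(2) By (1), the complex $\Hom(F,F)$ is the product, over $j\in n\Z$, of its subcomplexes of maps of internal degree $j$. The cohomology of the $j$-th factor in total degree $e$ is $\pHom(X,X(j)[e-j])$.

(3) Suppose that $m$ exists. We may take it homogeneous for both gradings, say in the term $F^s$. The map $F^s\to\partial(F^s)$ is a projective cover, so $\partial m$ is a minimal generator of $\partial(F^s)$. It also lies in the socle, so it spans a direct summand. But $\partial(F^s)$ is a syzygy or cosyzygy of $X$, and is therefore indecomposable. Hence $X$ is standard.
\end{proof}

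The next result allows us to test $T^e(X,X)=0$ on a short piece of $F$.

\begin{prop}\label{lift}
Assume $T^e(X,X)=0$. Let $f\in\Hom^e(F_{\le q},F_{\ge p})$ be a cycle, regarded as an endomorphism of the $A$-module $F$ by extension by zero. If the $(i,i')$-component of $\partial f\partial$ vanishes for all $i>q$ and $i'<p$, then $f$ is a boundary in $\Hom(F_{\le q},F_{\ge p})$.
\end{prop}

\begin{proof}
The complex $F_{>q}$ is the union of the subcomplexes $F_{[q+1,i]}$, whose successive quotients are free with zero differential. Since $F$ is acyclic, so is $\Hom(F_{>q},F)$. Dually, $\Hom(F,F_{<p})$ is acyclic. Consider the connecting maps
$$H^e\Hom(F_{\le q},F_{\ge p})\to H^{e+1}\Hom(F_{\le q},F_{<p})\to H^{e+2}\Hom(F_{>q},F_{<p}).$$
The first is injective, because $H^e\Hom(F_{\le q},F)\simeq H^e\Hom(F,F)=0$ by \ref{basic}(2). The second is bijective. Up to sign, their composite sends $f$ to the part of $\partial f\partial$ going from $F_{>q}$ to $F_{<p}$, which is zero.
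\end{proof}

\section{Application of highest weights}

Write $V=ky_+\oplus ky_-\oplus W$. Let $\SL_2=\SL(2,k)$ act in the standard way on $ky_+\oplus ky_-$ and trivially on $W$. In this section a subscript denotes a weight space for the diagonal torus, and $y_\pm$ has weight $\pm1$. We need the following evident facts about the induced action on $A$.
\begin{itemize}
\item[(W1)] The weights of $A$ are $-1,0,1$. The space $A_0$ is the space of $\SL_2$-invariants, and it contains $A^0$ and $A^d$.
\item[(W2)] We have $A^j_1=y_+\wedge\bigwedge^{j-1}W$, which is nonzero for $n\le j\le d-n$. Hence $A_1A_1=0$ and $A_1=A^n_1A$.
\item[(W3)] The multiplication $A^n_1\times A^{d-n}_{-1}\to A^d$ is a perfect pairing.
\end{itemize}

\begin{lemma}\label{equiv}
If $T^1(X,X)=0$, then the $B^i$ can be made into representations of $\SL_2$ in such a way that $\partial$ is equivariant.
\end{lemma}

\begin{proof}
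Since $\Ext^1_{\gr A}(X,X)=0$, the isomorphism class of $X$ is an open orbit in the variety of graded $A$-module structures on the graded vector space $X$. The connected group $\SL_2$ acts on this variety by twisting. It permutes the orbits and preserves each irreducible component, so it preserves the orbit of $X$.

Consider the algebraic group of pairs $(g,\phi)$, where $g\in\SL_2$ and $\phi$ is a graded linear automorphism of $X$ with $\phi(ma)=\phi(m)g(a)$. We have shown that it maps onto $\SL_2$. By Levi's theorem and the simple connectedness of $\SL_2$, this surjection splits. So $X$ is an equivariant module. By complete reducibility, projective covers, injective hulls and spaces of generators can all be chosen equivariantly.
\end{proof}

From now on, assume that $d\ge3n$ and
\begin{equation}\label{van}
T^e(X,X)=0\qquad(1\le e\le2n-2).
\end{equation}
This range includes $e=1$ and $e=n$. Fix an action as in \ref{equiv}. Let $u(i)$ be the highest weight of $B^i$, with $u(i)=-\infty$ if $B^i=0$.

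\begin{lemma}\label{persist}
Let $I=[p,q]$ with $q-p\ge d-n-2$. Let $v\ge0$ satisfy $u\le v$ on $I$, and let $i\in I$ satisfy $u(i)=v$.
\begin{itemize}
\item[(1)] If $i-n+1\in I$, then the component $B^{i+n-1}_{v+1}\to B^i_v\otimes A^n_1$ of $\partial$ is surjective. In particular $i+n-1\notin I$.
\item[(2)] If $i+n-1\in I$, then $\partial$ is injective on $B^i_v\otimes A^{d-n}_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be the $v$-th power of the raising operator on $B^I:=\bigoplus_{l\in I}B^l$. It maps the weight space of weight $-v$ isomorphically onto that of weight $v$, and it kills the other weight spaces. For $\xi\in A^n_1$, define $f\in\Hom^n(F_I,F_I)$ by
$$f(m)=(-1)^{nl}\,\theta m\otimes\xi\qquad(m\in B^l).$$
This map has weight $2v+1$.

We check that $f$ is a cycle. On $F_I$, write $\partial m=\sum_a\phi_a(m)\otimes a$, where $a$ runs through a monomial basis of $A$ and $\phi_a\in\End_k(B^I)$. If $a$ has weight $1$, then $a\xi=\xi a=0$. If $a$ has weight $-1$, then $\phi_a$ raises weights by one, so $\phi_a\theta=\theta\phi_a=0$. If $a$ has weight $0$, then $\phi_a$ is equivariant by (W1), so it commutes with $\theta$. Since $a\xi=(-1)^{n\deg a}\xi a$, we get $\partial f=(-1)^nf\partial$.

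Regard $f$ as a cycle in $\Hom(F_{\le q},F_{\ge p})$. For $l>q$ and $l'<p$, the $(l,l')$-component of $\partial f\partial$ has coefficients of degree $l-l'+n+2>d$, so it vanishes. By \ref{lift}, we have $f=\partial h\pm h\partial$ for some $h$ of degree $n-1$, which we may take of weight $2v+1$. By (\ref{min}), the $(i,i)$-component of this equation involves only two components of $h$, namely $h':B^i\to B^{i+n-1}$ and $h'':B^{i-n+1}\to B^i$. It reads
$$\pm\,\theta\otimes\xi=\partial h'\pm h''\partial:\ B^i\to B^i\otimes A^n.$$

(1) All weights of $\Hom_k(B^{i-n+1},B^i)$ are at most $2v$, so $h''=0$. Hence the image in question contains $B^i_v\otimes\xi$ for every $\xi$. In particular $u(i+n-1)>v$.

(2) Now $h'=0$ for the same reason. If $z\in B^i_{-v}\otimes A^{d-n}_{-1}$ satisfies $\partial z=0$, then $(\theta\otimes\xi)z=0$ for every $\xi$, and so $z=0$ by (W3). Applying the Weyl element of $\SL_2$, which reverses weights, we obtain the assertion.
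\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{key}
Let $d\ge3n$. Every indecomposable $X\in\pgr A$ satisfying (\ref{van}) is standard.
\end{thm}

\begin{proof}
Suppose that $X$ is not standard. Let $v$ be the least value of $\max_Ju$, where $J$ runs through the intervals of $d-n-1$ consecutive integers. If $v=-\infty$, then $B^i=0$ on some such $J$. By (\ref{min}), \ref{basic}(3) and induction, $B^i=0$ for all $i$ beyond $J$, contrary to \ref{basic}(1). Hence $v\ge0$.

Extend an interval realizing $v$ to a maximal interval $I$ on which $u\le v$. Call $i\in I$ a {\it peak} if $u(i)=v$. By \ref{persist}(1), applied to finite subintervals of $I$, no peak $i$ has both of $i\pm(n-1)$ in $I$. By the minimality of $v$, any $d-n-1$ consecutive elements of $I$ include a peak. Thus $I$ is finite, say $I=[p,q]$, and
$$q-p\ge d-n-2\ge2n-2.$$
Every peak is either a {\it left peak}, with $i\le p+n-2$, or a {\it right peak}, with $i\ge q-n+2$. Part (1) of \ref{persist} applies to right peaks and part (2) to left peaks. Note that $F_I$ has no weight above $v+1$, and that its part of weight $v+1$ is the sum of the spaces $B^i_v\otimes A_1$ over all peaks $i$.

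\vskip.5em
(i) {\it If $z\in\bigoplus_{i\in I}B^i\otimes A$ has weight $v+1$, then $\partial z\in F_{<p}$.}

By (W2) we may assume $z\in B^i_v\otimes A^n_1$ for a peak $i$. For a left peak the claim follows from (\ref{min}). For a right peak, \ref{persist}(1) gives $m\in B^{i+n-1}_{v+1}$ such that $z$ is the component of $\partial m$ at $i$. The other nonzero components of $\partial m$ are at positions at most $i-n$, so each is at a left peak or below $p$. Their images under $\partial$ lie in $F_{<p}$. Now use $\partial^2m=0$.

\vskip.5em
(ii) {\it Let $a$ be a left peak, and let $m\in B^{a+d-n-1}$ have weight greater than $v$. If the component of $\partial m$ at $a+d-2n$ is zero, then $m=0$. This applies in particular when $a+d-2n$ is not a peak.}

Apart from a term in $B\otimes A^d$, the components of $\partial m$ are at $a,a+n,\ldots,a+d-2n$. All these positions lie in $I$. Those strictly between the first and the last are not peaks, so the components there vanish. Hence $\partial m=z+z'$ with $z\in B^a_v\otimes A^{d-n}_1$ and $z'\in B\otimes A^d$. Since $\partial z'=0$, we have $\partial z=0$. So $z=0$ by \ref{persist}(2), and $m=0$ by \ref{basic}(3).

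\vskip.5em
(iii) {\it There exist a right peak and a left peak.}

By the maximality of $I$, there is a nonzero $m\in B^{q+1}$ of weight greater than $v$. By \ref{basic}(3), $\partial m$ has a nonzero component at some $a=q+2-j$ with $j\in\{n,2n,\ldots,d-n\}$. Then $a\in I$, so $a$ is a peak. Suppose that there is no right peak. Then $a\le p+n-2\le q-d+2n$, which forces $j=d-n$, that is, $q+1=a+d-n-1$. Also $a+d-2n\ge a+n$ is not a peak. This contradicts (ii). Dually, there is a left peak.

\vskip.5em
(iv) We choose a left peak $a$ and a right peak $b$ as follows. If two peaks differ by $d-2n$, we take these. Otherwise we take the last left peak and the first right peak. Put
$$e:=d-n-(b-a).$$
In the first case $e=n$. In the second case $b-a\le d-n-1$ by the minimality of $v$, while $b-a\ge q-p-2n+4\ge d-3n+2$. So $1\le e\le2n-2$ in both cases.

By (W2) there is a nonzero linear map $g:B^b\to B^a\otimes A^{d-n}$ of weight $2v+1$. Extended by zero, it is a cycle in $\Hom^e(F_{\le b},F_{\ge a})$ by (\ref{min}). Moreover $\partial g\partial=0$ on $F$, since its coefficients have degree at least $d+n$. By \ref{lift} and (\ref{van}),
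\begin{equation}\label{null}
g=\partial h\pm h\partial
\end{equation}
for some $h\in\Hom^{e-1}(F_{\le b},F_{\ge a})$ of weight $2v+1$.

We claim that the $(b,a)$-component of $\partial h$ is zero. By weight, it suffices to evaluate it on $m\in B^b_{-v}$. The element $h(m)$ has weight $v+1$ and total degree $a+d-n-1$. Thus
$$h(m)=m'+z,\qquad m'\in B^{a+d-n-1}_{v+1},\quad z\in\bigoplus_{a\le i<a+d-2n}B^i\otimes A.$$
By (i), $\partial z=0$ in $F_{\ge a}$. If $a+d-2n$ is not a peak, then $m'=0$ by (ii).

If $a+d-2n$ is a peak, then it equals $b$, and $e=n$. Compare the components at $b$ of the two sides of (\ref{null}), evaluated on $m$. That of $g(m)$ is zero. That of $h\partial m$ is also zero, because it involves only the component $B^{b-n+1}\to B^b$ of $h$, which vanishes by weight. Hence the component of $\partial m'$ at $b$ is zero, and again $m'=0$ by (ii). This proves the claim.

The choice of $a$ and $b$ is self-dual. So the same argument, applied to $F^*$ and the transposes of $g$ and $h$, shows that the $(b,a)$-component of $h\partial$ is zero. By (\ref{null}) we get $g=0$, a contradiction.
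\end{proof}

To handle direct sums we need the following observation, which holds for every multiple $d$ of $n$.

\begin{lemma}\label{sums}
If $i'<i$, then $T^e(k[i],k[i'])\ne0$ for some $e$ with $1\le e\le n-1$.
\end{lemma}

\begin{proof}
An $n$-dimensional direct summand of $V$ gives a graded algebra retract $k[\xi]/(\xi^2)$ of $A$ with $\deg\xi=n$. Hence $\Ext^s_{\gr A}(k,k(-ns))\ne0$, and so $T^{-s(n-1)}(k,k)\ne0$, for all $s\ge0$. Now write $i-i'=e+s(n-1)$ with $1\le e\le n-1$.
\end{proof}

\section{Exceptional bundles on the projective plane}

Modulo $3$, the adjacent pairs are the edges of a triangulation of the disc with boundary $\mathbb R/3\Z$. Its triangles are $\{0,1,2\}$ and the sets formed by the endpoints and the midpoint of a standard interval. We call $(x,y,z)$ a {\it triangle} if $x<y<z<x+3$ and these three numbers are pairwise adjacent.

We recall the following results of Dr\'ezet and Le Potier \cite{DL}, Dr\'ezet \cite{Dr}, and Gorodentsev and Rudakov \cite{GR}. Part (4) is \cite[Corollaire 7]{Dr}. They pass from $\mathbb C$ to $k$ by the Lefschetz principle.

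\begin{thm}\label{P2}
\begin{itemize}
\item[(1)] The exceptional bundles on $\PP^2$ form a family $(E_x)_{x\in\Z[1/2]}$ with $E_0=\OO$ and $E_{x+1}=E_x(1)$. They are stable, and the slope of $E_x$ is strictly increasing in $x$.
\item[(2)] If $x<y$ are adjacent, then $\Ext^i(E_y,E_x)=0$ for all $i$.
\item[(3)] If $(x,y,z)$ and $(y,w,z)$ are triangles, then there are exact sequences
$$0\to E_x\to E_y^a\to E_w\to0,\qquad0\to E_w\to E_z^b\to E_{x+3}\to0.$$
\item[(4)] Every bundle $E$ on $\PP^2$ with $\Ext^1(E,E)=0$ is a direct sum of exceptional bundles.
\end{itemize}
\end{thm}

The following consequence is essentially contained in the same papers. We include its proof.

\begin{prop}\label{ext}
We have $\Ext^1(E_y,E_x)\ne0$ if and only if $x<y<x+3$ and $x,y$ are not adjacent.
\end{prop}

\begin{proof}
By stability, $\Hom(E_y,E_x)=0$ for $y>x$. By \ref{P2}(3), each adjacent pair $s<s'$ gives an exact sequence
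$$0\to E_t\to E_s^a\to E_{s'}\to0\qquad\mbox{with }t>s'-3.$$
If $y\le s$, then $\Ext^2(E_y,E_t)=D\Hom(E_t,E_{y-3})=0$. Any $y<x$ are joined by a chain of standard intervals. By induction along such a chain, for $y\le x$ we have $\Ext^1(E_y,E_x)=0$, and $E_x$ is a quotient of a sum of copies of $E_y$. In particular $\Hom(E_y,E_x)\ne0$ for $y\le x$.

Serre duality $\Ext^1(E_y,E_x)\simeq D\Ext^1(E_{x+3},E_y)$ gives the vanishing for $y\ge x+3$, and \ref{P2}(2) gives it for adjacent pairs.

In the remaining case, $y$ lies strictly between two consecutive neighbours of $x$. So there is a triangle $(x,z,z')$ with $z<y<z'$. Let $(z,w,z')$ be the other triangle on the edge $\{z,z'\}$. If $y\le w$, then the first sequence in \ref{P2}(3) embeds $\Hom(E_y,E_w)\ne0$ into $\Ext^1(E_y,E_x)$. If $y\ge w$, then the second embeds $\Hom(E_w,E_y)\ne0$ into $\Ext^1(E_{x+3},E_y)$.
\end{proof}

\section{Quotient singularities and Veronese subrings}

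Let $R=S^G$, where $G\subset\GL(d,k)$ is finite and only the identity has eigenvalue $1$. The punctured spectrum $U$ of $R$ is regular. Restriction identifies $\CM(R)$ with the category of bundles $X$ on $U$ such that $H^i(U,X)=0$ for $0<i<d-1$. Let $\omega$ be the canonical module. We begin with two well-known facts.

\begin{lemma}\label{punct}
\begin{itemize}
\item[(1)] If $M$ is finitely generated and $M'\in\CM(R)$, then $\Ext^i_R(M,M')\simeq\Ext^i_U(M,M')$ for $i\le d-2$.
\item[(2)] For bundles $X,Y$ on $U$ and $0<i<d-1$, we have
$$\Ext^i_U(X,Y)\simeq D\Ext_U^{d-1-i}(Y,X\otimes\omega).$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) holds because the local cohomology of $M'$ is concentrated in degree $d$. For (2), apply local duality to $\Gamma(U,X^\vee\otimes Y)$ and use (1) with $M'=\omega$.
\end{proof}

The next lemma and its proof are due to Keller, Murfet and Van den Bergh \cite[\S6]{KMV}. We repeat the argument because we need it for algebras that are not local.

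\begin{lemma}\label{grad}
Let $\Gamma=\prod_{i\ge0}\Gamma_i$ be the completion of a noetherian graded algebra with $\dim\Gamma_i<\infty$. Every finitely generated rigid $\Gamma$-module $M$ is the completion of a graded module.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the Euler derivation of $\Gamma$. The obstruction to finding a linear map $\nabla:M\to M$ with $\nabla(m\gamma)=\nabla(m)\gamma+m\epsilon(\gamma)$ lies in $\Ext^1_\Gamma(M,M)$, so $\nabla$ exists. Its eigenvalues on $M\Gamma_{\ge i}/M\Gamma_{>i}$ are among those on $M/M\Gamma_{>0}$ increased by $i$. As $k$ has characteristic zero, $M$ is the product of finite dimensional generalized eigenspaces $M_c$ ($c\in k$), and $M_c\Gamma_i\subset M_{c+i}$. A choice of representatives for $k/\Z$ now gives the grading.
\end{proof}

Let $R=S^{(n)}$. For a bundle $E$ on $\PP^{d-1}$, let $M(E)$ be the completion of $\bigoplus_tH^0(E(nt))$. Combining \ref{grad} with the graded form of \ref{punct}(1), we obtain the following.

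\begin{prop}\label{dict}
\begin{itemize}
\item[(1)] $M(E)\in\CM(R)$ if and only if $H^i(E(nt))=0$ for all $t$ and $0<i<d-1$.
\item[(2)] In this case $\Ext^i_R(M(E),M(E))\simeq\bigoplus_t\Ext^i(E,E(nt))$ for $0<i<d-1$.
\item[(3)] Every rigid module in $\CM(R)$ is of the form $M(E)$.
\end{itemize}
\end{prop}

In the rest of this section, assume that $n$ divides $d$. Following \cite[\S10]{IY}, put
$$L=S_0\oplus\cdots\oplus S_{n-2},\qquad\Lambda=\End_R(L),\qquad N=\Hom_R(L,S_{n-1}).$$
If $n=2$, then $\Lambda=R$ and $N=S_1$. By \cite[10.1]{IY} and its proof, $\Lambda$ is a symmetric $R$-order, $\pCM(\Lambda)$ is triangulated with finite dimensional morphism spaces, and $N$ is a $(d-1)$-cluster tilting object in it.

Put $P=k[x_1,\ldots,x_d]$. Let $\GG$ be the category of finitely generated modules over the full subcategory $\{P(j)\mid j\not\equiv-1\bmod n\}$ of $\gr P$. An object $M$ of $\GG$ consists of spaces $M_t$ ($t\not\equiv1\bmod n$) and associative products $M_t\otimes P_{t'-t}\to M_{t'}$.

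Since $\Hom_R(S_i,S_j)=S_{j-i}$, the algebra $\Lambda$ is the completion of an algebra graded by the degree of polynomials. Every graded module over that algebra is a direct sum of degree shifts of objects of $\GG$. Hence, by \ref{grad}, every rigid $\Lambda$-module has the form $\widehat M=\prod_tM_t$ with $M\in\GG$. Let $\CM(\GG)$ consist of the objects whose completions lie in $\CM(\Lambda)$.

The following model is Koszul dual to those used in \cite{AIR, TV}. We take $V=DP_1$ in the definition of $A$.

\begin{prop}\label{bgg}
There is a triangle equivalence $\Phi:\pCM(\GG)\to\pgr A$ which sends a graded form of $N$ to $k$ and satisfies $\Phi(M(j))\simeq(\Phi M)(-j)[j]$ for $j\in n\Z$. Consequently,
$$\pHom_\Lambda(\widehat M,\widehat{M'}[e])\simeq T^e(\Phi M,\Phi M')\qquad(e\in\Z).$$
\end{prop}

\begin{proof}
By \cite{BGG} and \cite[2.12.6]{BGS}, there is a triangle equivalence $K:D^b(\gr P)\to D^b(\gr\bigwedge V)$ with
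$$K(P)\simeq k,\qquad K(k)\simeq\textstyle(\bigwedge V)(d),\qquad K(M(1))\simeq K(M)(-1)[1].$$

Forgetting the degrees congruent to $1$ is an exact functor $\gr P\to\GG$ with a fully faithful left adjoint. So it is a Serre quotient functor. Its kernel consists of the sums of the modules $k(j)$ with $j\equiv-1$. Bounded derived categories are compatible with Serre quotients \cite[3.2]{Mi}, and $\pCM(\GG)$ is the quotient of $D^b(\GG)$ by the perfect complexes \cite{Bu}. Therefore
$$\pCM(\GG)\simeq D^b(\gr P)/\langle\,k(j)\ (j\equiv-1),\ \ P(j)\ (j\not\equiv-1)\,\rangle,$$
where the brackets denote the thick subcategory generated.

In the same way, keeping only the degrees congruent to $-1$ and raising them by one is a Serre quotient functor $\gr\bigwedge V\to\gr A$. It gives
$$\pgr A\simeq\textstyle D^b(\gr\bigwedge V)/\langle\,(\bigwedge V)(j)\ (j\equiv1),\ \ k(j)\ (j\not\equiv1)\,\rangle.$$

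Since $n$ divides $d$, the functor $K$ matches the two thick subcategories. The object $P(-1)$ gives a graded form of $N$, and it is sent to $k[-1]\in\pgr A$. Let $\Phi$ be the induced equivalence followed by $[1]$. The last formula holds because its left side is $\bigoplus_{j\in n\Z}\pHom(M,M'(j)[e])$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We first prove a more general form of \ref{main1}(2). The argument is the usual one with the Atiyah class; compare the splitting criteria of Kempf \cite{Ke} and of Luk and Yau \cite{LY}.

\begin{prop}\label{odd}
Let $R=S^{(n)}$, where $n$ divides $d-1$. Then $M\in\CM(R)$ is $(d-1)$-rigid if and only if $M\in\add S$.
\end{prop}

\begin{proof}
The module $S$ is $(d-1)$-rigid by \ref{dict}(2). Conversely, let $M=M(E)$ be $(d-1)$-rigid. By Serre duality and \ref{dict}(2),
$$\Ext^1(E,E(-1))\simeq D\Ext^{d-2}(E,E(1-d))=0.$$
The Atiyah class of the pullback of $E$ to $\mathbb A^d\setminus\{0\}$ is invariant under scaling, so it lies in $\Ext^1(E,E(-1))^d=0$. Hence the finitely generated $P$-module $\bigoplus_tH^0(E(t))$ has a connection. Its Fitting ideals are then stable under all derivations, so it is projective, and therefore graded free. Thus $E$ is a sum of line bundles and $M\in\add S$.
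\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
Part (2) is a case of \ref{odd}. Let $d$ be even. We use \ref{bgg} with $n=2$, so that $\Lambda=R$ and $N=S_1$.

The module $S_1$ is $(d-1)$-rigid and $\Omega_R$ is an autoequivalence of $\pCM(R)$, so (c) implies (b). Clearly (b) implies (a). By \ref{bgg} and \ref{sums},
\begin{equation}\label{nonrigid}
\Ext^1_R(\Omega^i_RS_1,\Omega^j_RS_1)\ne0\qquad(i<j).
\end{equation}
In particular the $\Omega^i_RS_1$ are pairwise non-isomorphic.

Assume (a). If $d=4$, then (c) holds by \cite[1.3]{IY}. Let $d\ge6$. By \ref{grad}, $M$ is the completion of a graded module $M'$. By \ref{bgg}, each indecomposable summand of $\Phi M'$ satisfies (\ref{van}), so it is standard by \ref{key}. Hence $M$ is the sum of a free module and of modules $\Omega^i_RS_1$. By (\ref{nonrigid}), only one value of $i$ occurs.\hfill$\Box$

\begin{ex}\label{sharp}
Let $R=S^{(2)}$ and $d\ge5$. For $p=1,2$, let $E^{(p)}=\Omega^p_{\PP^{d-1}}(1)$ be the twisted bundle of $p$-forms. By Bott's theorem \cite{Bo} and \ref{dict}(1), we have $M(E^{(p)})\in\CM(R)$.

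The endomorphism bundle of $E^{(p)}$ is $\OO\oplus C_1\oplus\cdots\oplus C_p$, where $C_j$ is the irreducible homogeneous bundle with highest weight $(1^j,0^{d-1-2j},(-1)^j)$. By the same theorem, the only nonzero intermediate cohomology groups of twists of $C_j$ are
$$H^j(C_j(-j))\qquad\mbox{and}\qquad H^{d-1-j}(C_j(j-d)).$$
Hence $M(E^{(2)})$ is rigid but not $3$-rigid. If $d$ is odd, then $M(E^{(1)})$ is $(d-2)$-rigid but not $(d-1)$-rigid.
\end{ex}

\noindent{\bf Proof of Corollary \ref{main3}.}
Let $\pi:U'\to U$ be the map of punctured spectra of $R'$ and $R$. It is an \'etale Galois cover whose group $G/\{\pm1\}$ is embedded in $k^\times$ by the determinant. Thus $\pi_*$ is both left and right adjoint to $\pi^*$, and $\pi_*\pi^*X=\bigoplus_{0\le j<|G|/2}X\otimes\omega^j$. Below, $l$ runs through the integers with $0<l<d-1$, and we use \ref{punct} freely.

Put $N_i=R'\oplus\Omega^i_{R'}S_1$. By \cite[8.4]{IY}, $\add N_0$ is $(d-1)$-cluster tilting in $\CM(R')$, and hence so is every $\add N_i$. The module $N_i$ is isomorphic to each of its twists by $G$, so $\pi^*\pi_*N_i\in\add N_i$. Therefore $\pi_*N_i$ is $(d-1)$-rigid.

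Suppose that $X\in\CM(R)$ satisfies $\Ext^l_U(\pi_*N_i,X)=0$ for all $l$, or $\Ext^l_U(X,\pi_*N_i)=0$ for all $l$. By adjunction, the same vanishing holds between $N_i$ and $\pi^*X$. Since $R'\simeq\omega_{R'}$ is a summand of $N_i$, we get $\pi^*X\in\CM(R')$, and then $\pi^*X\in\add N_i$. So $X\in\add\pi_*N_i$. Thus $\add\pi_*N_i$ is $(d-1)$-cluster tilting. Applying $\pi^*$, we see that these subcategories are distinct.

Now let $\mathcal C$ be any $(d-1)$-cluster tilting subcategory, and let $X,Y\in\mathcal C$. Then $\Ext^l_U(Y,X\otimes\omega)\simeq D\Ext_U^{d-1-l}(X,Y)=0$. Since $R\in\mathcal C$, this shows that $X\otimes\omega$ is Cohen-Macaulay and belongs to $\mathcal C$. Hence $\pi_*\pi^*X\in\mathcal C$, and so $\Ext^l_{U'}(\pi^*Y,\pi^*X)=0$. It follows that $\pi^*\mathcal C$ consists of $(d-1)$-rigid modules in $\CM(R')$. As it is closed under direct sums, \ref{main1} gives $\pi^*\mathcal C\subset\add N_i$ for some $i$. Therefore $\mathcal C\subset\add\pi_*N_i$, and equality holds because $\mathcal C$ is cluster tilting.\hfill$\Box$

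\vskip1em
\noindent{\bf Proof of Theorem \ref{main2}.}
Completion preserves indecomposability of graded modules, and it identifies two indecomposable graded modules only when they differ by a degree shift \cite[15.2]{Yo}. This gives the first assertion.

By \ref{dict} and \ref{P2}(4), every rigid module in $\CM(R)$ is a finite direct sum $M$ of modules $M_x$. For any such sum, let $\Sigma=\Sigma+n$ be the set of indices that occur. Recall that $E_x(nt)=E_{x+nt}$ and $\OO(nt)=E_{nt}$. By \ref{dict}, $M$ is maximal Cohen-Macaulay and rigid if and only if $\Ext^1(E_y,E_x)=0$ for all $x\in\Sigma$ and $y\in\Sigma\cup n\Z$. Now apply \ref{ext}.\hfill$\Box$

\begin{ex}
Let $d=3$ and $n\ge3$. By \ref{main2}, the indecomposable rigid modules in $\CM(R)$ are the $M_x$ with
$$x\in(\Z[1/2]\cap[0,n-3])\ \cup\ \{-2^{-q}\mid q\ge0\}\ \cup\ \{2^{-q}-3\mid q\ge0\}.$$
For $n=3$ the first set gives only $R$, and the other two form the doubly infinite sequence of \cite[1.2]{IY}.
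\end{ex}

\section{Non-commutative examples}

Finally we use \ref{key} for arbitrary $n$. Let $d\ge2n$ be a multiple of $n$, and let $\Lambda$ and $N$ be as in Section 5. Then $\pCM(\Lambda)$ is a $(d-1)$-Calabi-Yau category with the indecomposable $(d-1)$-cluster tilting object $N$. The case $d=2n$, which is governed by a Kronecker quiver, was treated in \cite[10.2]{IY}.

\begin{thm}\label{nc}
For $M\in\CM(\Lambda)$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Ext^e_\Lambda(M,M)=0$ for $1\le e\le2n-2$.
\item[(b)] $M$ is $(d-1)$-rigid.
\item[(c)] $M\simeq Q\oplus(\Omega^i_\Lambda N)^a$ for a projective module $Q$, some $i\in\Z$ and some $a\ge0$.
\end{itemize}
In particular, the $(d-1)$-cluster tilting subcategories of $\pCM(\Lambda)$ are exactly the categories $\add\Omega^i_\Lambda N$ $(i\in\Z)$, and these are distinct.
\end{thm}

\begin{proof}
Since $N$ is $(d-1)$-rigid and $2n-2\le d-2$, we have (c)$\Rightarrow$(b)$\Rightarrow$(a).

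Assume (a). Then each non-projective indecomposable summand of $M$ has the form $\Omega^i_\Lambda N$. For $d\ge3n$ this follows from \ref{grad}, \ref{bgg} and \ref{key}, and for $d=2n$ it follows from \cite[10.2]{IY}. By \ref{bgg} and \ref{sums}, for $i<j$ we have $\Ext^e_\Lambda(\Omega^i_\Lambda N,\Omega^j_\Lambda N)\ne0$ for some $e$ with $1\le e\le n-1$. So only one value of $i$ occurs, and the $\Omega^i_\Lambda N$ are pairwise non-isomorphic. The last assertion follows because every shift of $N$ is $(d-1)$-cluster tilting.
\end{proof}

\end{document}
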